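\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,textcomp}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem*}{Main Theorem}
\numberwithin{equation}{section}
\renewcommand\arraystretch{1.4}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}

\title{Greatest Ricci lower bounds of K-unstable Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the computation of the greatest Ricci lower bounds of smooth Fano 3-folds
in the $27$ families that have no K\"ahler--Einstein members.
\end{abstract}

\maketitle
\tableofcontents

We work over the field of complex numbers.

\section{Introduction}

The greatest Ricci lower bound $R(X)$ of a Fano manifold $X$ is the supremum of all $t$ such that
$\mathrm{Ric}(\omega)>t\omega$ for some K\"ahler form $\omega\in c_1(X)$.
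It is the maximal existence time of Aubin's continuity path \cite{Szekelyhidi},
and $R(X)=\min\{1,\delta(X)\}$ by \cite{BBJ,CRZ}.
So it equals $1$ if $X$ is K-semistable, and otherwise it measures how far $X$ is from being K\"ahler--Einstein.

By \cite{Book,Fujita2016}, exactly $27$ of the $105$ families of smooth Fano 3-folds have no K\"ahler--Einstein member.
Thirteen of them are toric:
\begin{center}
\textnumero 2.33, \textnumero 2.35, \textnumero 2.36, \textnumero 3.26, \textnumero 3.28, \textnumero 3.29, \textnumero 3.30,\\
\textnumero 3.31, \textnumero 4.9, \textnumero 4.10, \textnumero 4.11, \textnumero 4.12, \textnumero 5.2.
\end{center}
For these, $R(X)$ is given by Li's formula \cite{Li2011}. The 3-folds in nine more families,
\begin{center}
\textnumero 2.30, \textnumero 2.31, \textnumero 3.18, \textnumero 3.21, \textnumero 3.22, \textnumero 3.23, \textnumero 3.24, \textnumero 4.5, \textnumero 4.8,
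\end{center}
carry an action of a two-dimensional torus, and $R(X)$ was found by Cable \cite{Cable}. This leaves
\begin{center}
\textnumero 2.23, \textnumero 2.26, \textnumero 2.28, \textnumero 3.14, \textnumero 3.16,
\end{center}
where the automorphism groups have rank at most one \cite{CPS}, so neither formula applies.
Destabilizing divisors found in \cite{Book,Fujita2016} give upper bounds for $R(X)$ in these families.
Miao and Wang constructed K\"ahler--Ricci solitons in the families \textnumero 2.28 and \textnumero 3.14,
and described limits of the K\"ahler--Ricci flow in the family \textnumero 2.23 \cite{MiaoWang1,MiaoWang2}.

The family \textnumero 2.26 has two smooth members. The general one is K-semistable \cite[\S~5.10]{Book},
and we call the other one \emph{special}. Our result covers all the remaining 3-folds.

\begin{maintheorem*}
Let $X$ be a smooth Fano 3-fold. Then
$$
R(X)=\delta(X)=
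\begin{cases}
\frac{12}{13} & \text{if $X$ is in the family \textnumero 2.23},\\
\frac{272}{311} & \text{if $X$ is the special member of the family \textnumero 2.26},\\
\frac{160}{223} & \text{if $X$ is in the family \textnumero 2.28},\\
\frac{128}{143} & \text{if $X$ is in the family \textnumero 3.14},\\
\frac{34}{37} & \text{if $X$ is in the family \textnumero 3.16}.
\end{cases}
$$
\end{maintheorem*}

Thus $R(X)$ is now known for every smooth member of the $27$ families.
We do not address whether the other $78$ families contain smooth K-unstable members.

Each 3-fold in Main Theorem is a blow up of $\mathbb{P}^3$ or of a smooth quadric $Q\subset\mathbb{P}^4$. One blows up
\begin{itemize}
\item $Q$ along the intersection of a hyperplane and a quadric, for \textnumero 2.23,
\item $Q$ along a twisted cubic, for \textnumero 2.26,
\item $\mathbb{P}^3$ along a plane cubic, for \textnumero 2.28,
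\item $\mathbb{P}^3$ along a plane cubic and a point off its plane, for \textnumero 3.14,
\item $\mathbb{P}^3$ at a point, and then the proper transform of a twisted cubic through it, for \textnumero 3.16.
\end{itemize}

The proof uses Abban--Zhuang theory \cite{AbbanZhuang}, together with two reductions that make its estimates sharp.
In the families \textnumero 2.23, \textnumero 2.28 and \textnumero 3.14, the $\delta$-invariant is computed by a surface in $X$,
and a connectedness argument shows that only the points of this surface have to be examined.
In the families \textnumero 2.26 and \textnumero 3.16, it is computed by a weighted blow up of a point,
with weights $(1,2,1)$ and $(1,1,1)$, respectively.
Here we use an action of $\mathbb{G}_a\rtimes\mathbb{G}_m$ to reduce the problem to general points of a few curves.

Section~\ref{section:surface} treats the first three families, while
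Sections~\ref{section:2-26} and \ref{section:3-16} treat the families \textnumero 2.26 and \textnumero 3.16.
The Zariski decompositions used in the last two sections are collected in Appendix~\ref{section:tables}.

\section{Smooth Fano 3-folds in the families \textnumero 2.23, \textnumero 2.28 and \textnumero 3.14}
\label{section:surface}

Let $X$ be a smooth Fano 3-fold in one of these families.
Let $C$ be the blown up elliptic curve, let $E$ be the exceptional surface over it, and let $H$ be the pull back of the hyperplane class.
Let $G\sim H-E$ be the proper transform of the hyperplane section that contains $C$.

\begin{theorem}
\label{theorem:surface}
One has $\delta(X)=\frac{1}{S_X(G)}$. This number is $\frac{12}{13}$, $\frac{160}{223}$, $\frac{128}{143}$
in the families \textnumero 2.23, \textnumero 2.28, \textnumero 3.14, respectively.
\end{theorem}

We first recall some facts that hold on every smooth Fano 3-fold $X$. Put $V=(-K_X)^3$.
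For a prime divisor $\mathbf{F}$ over $X$ and an irreducible subvariety $Z\subset X$, set
$$
S_X(\mathbf{F})=\frac{1}{V}\int\limits_0^\infty\vol(-K_X-u\mathbf{F})\,du,
\qquad
\delta_Z(X)=\inf_{Z\subset C_X(\mathbf{F})}\frac{A_X(\mathbf{F})}{S_X(\mathbf{F})}.
$$
The infimum over all $\mathbf{F}$ is $\delta(X)$.
Let $S_m(\mathbf{F})$ be the maximum of $\ord_{\mathbf{F}}(D)$ over the $m$-basis type divisors $D\sim_{\mathbb{Q}}-K_X$.
By \cite{BlumJonsson}, we have $S_m(\mathbf{F})\to S_X(\mathbf{F})$. Moreover, given $\eta>0$, the inequality
$S_m\leqslant(1+\eta)S_X$ holds for all $\mathbf{F}$ at once if $m\gg0$.
For any two divisors over $X$, one $D$ attains both maxima \cite[Lemma~3.1]{AbbanZhuang}.
We call such a $D$ compatible with them.

Let $\sigma\colon Y\to X$ be either the identity or the blow up of a smooth curve $Z$.
In the first case, let $T\subset X$ be a surface with Du Val singularities. In the second, let $T$ be the exceptional surface.
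Write $W^T$ for the refinement by $T$ of the anticanonical linear series.
By \cite[Theorem~3.3]{AbbanZhuang}, in the first case every point $P\in T$ and every irreducible curve $Z\subset T$ satisfy
\begin{equation}
\label{equation:AZ}
\frac{1}{\delta_P(X)}\leqslant\max\Bigg\{S_X(T),\sup_{P\in C_T(\mathbf{g})}\frac{S(W^T;\mathbf{g})}{A_T(\mathbf{g})}\Bigg\},
\qquad
\frac{1}{\delta_Z(X)}\leqslant\max\big\{S_X(T),S(W^T;Z)\big\},
\end{equation}
where $\mathbf{g}$ runs over prime divisors over $T$. In the second case,
\begin{equation}
\label{equation:AZ-curve}
\frac{1}{\delta_Z(X)}\leqslant\max\Bigg\{\frac{S_X(T)}{2},\ \sup_{\sigma(Z')=Z}S(W^T;Z')\Bigg\},
\end{equation}
where $Z'$ runs over irreducible curves in $T$.

Suppose that $\sigma^*(-K_X)-uT$ has a Zariski decomposition $P(u)+N(u)$ on $Y$, with $P(u)$ nef,
for all $u$ up to the pseudoeffective threshold $\tau$. Put $w(u)=\frac{3}{V}P(u)^2\cdot T$. By \cite{Book,Fujita2023}, we have
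$\int_0^\tau w(u)\,du=1$, $S_X(T)=\int_0^\tau uw(u)\,du$, and
\begin{equation}
\label{equation:S}
S(W^T;\mathbf{g})=\int\limits_0^\tau w(u)\,\ord_{\mathbf{g}}\big(N(u)|_T\big)\,du
+\frac{3}{V}\int\limits_0^\tau\int\limits_0^\infty\vol\big(P(u)|_T-v\mathbf{g}\big)\,dv\,du.
\end{equation}

Our first reduction also holds on every smooth Fano 3-fold.
Its proof is close in spirit to Zhuang's study of optimal destabilizing centers \cite{Zhuang}.

\begin{lemma}
\label{lemma:connected}
Let $T\subset X$ be an irreducible surface such that $\lambda=\frac{1}{S_X(T)}<1$.
If $\delta_P(X)\geqslant\lambda$ for every point $P\in T$, then $\delta(X)=\lambda$.
\end{lemma}

\begin{proof}
Clearly $\delta(X)\leqslant\lambda$. Suppose that $A_X(\mathbf{F})<\lambda S_X(\mathbf{F})$ for some $\mathbf{F}$.
Choose a rational number $c<\lambda$ so close to $\lambda$ that $A_X(\mathbf{F})<cS_X(\mathbf{F})$
and $(1-c)(-K_X)-(1-\frac{c}{\lambda})T$ is ample.
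For $m\gg0$, let $D$ be an $m$-basis type divisor compatible with $\mathbf{F}$ and $T$.
Then $(X,cD)$ is klt at every point of $T$, but it is not klt along $C_X(\mathbf{F})$.

Set $\epsilon=1-cS_m(T)>0$. The non-klt locus of $(X,cD+\epsilon T)$ is the union of $T$ and the non-klt locus of $(X,cD)$,
so it is disconnected. But $-(K_X+cD+\epsilon T)$ is ample for $m\gg0$.
This contradicts the Koll\'ar--Shokurov connectedness theorem.
\end{proof}

Let us return to Theorem~\ref{theorem:surface}.
The curve $C$ is a Cartier divisor in its hyperplane section, so we may identify this section with $G$.
Thus $G\cong\mathbb{P}^2$ in the families \textnumero 2.28 and \textnumero 3.14.
In the family \textnumero 2.23, the surface $G$ is either a smooth quadric or a quadric cone whose vertex is not in $C$.

Put $h=H|_G$. For $u\leqslant1$, the divisor $-K_X-uG$ is nef.
For $1\leqslant u\leqslant\tau$, its negative part is $(u-1)E$.
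Its positive part is then $(3-u)H$, $(4-u)H$ or $(4-u)H-2F$ in the three families, respectively,
where $F$ is the exceptional plane.
In every case, $P(u)|_G\sim_{\mathbb{R}}d(u)h$ for some function $d(u)$.
As in \cite[Nemuro Lemma]{CFKO}, formula \eqref{equation:S} then becomes
$$
S(W^G;\mathbf{g})=aS_h(\mathbf{g})+b\,\ord_{\mathbf{g}}(C),
\qquad
S_h(\mathbf{g})=\frac{1}{h^2}\int\limits_0^\infty\vol(h-v\mathbf{g})\,dv,
$$
where $a=\int_0^\tau d(u)w(u)\,du$ and $b=\int_1^\tau(u-1)w(u)\,du$. These numbers are as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
Family & $V$ & $h^2$ & $\tau$ & $d(u)$, $u\leqslant1$ & $d(u)$, $u\geqslant1$ & $S_X(G)$ & $a$ & $b$\\
\hline\hline
\textnumero 2.23 & $30$ & $2$ & $3$ & $1+u$ & $3-u$ & $\frac{13}{12}$ & $\frac{31}{20}$ & $\frac{4}{15}$\\
\hline
\textnumero 2.28 & $40$ & $1$ & $4$ & $1+2u$ & $4-u$ & $\frac{223}{160}$ & $\frac{363}{160}$ & $\frac{81}{160}$\\
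\hline
\textnumero 3.14 & $32$ & $1$ & $2$ & $1+2u$ & $4-u$ & $\frac{143}{128}$ & $\frac{315}{128}$ & $\frac{33}{128}$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}
\label{lemma:smooth}
Suppose that $G$ is smooth. Then $\delta_P(X)\geqslant\frac{1}{S_X(G)}$ for every $P\in G$.
\end{lemma}

\begin{proof}
Since $C$ is smooth, we have $\ord_{\mathbf{g}}(C)\leqslant A_G(\mathbf{g})$.
Since $G$ is K-semistable, we have $S_h\leqslant\frac12A_G$ on the quadric and $S_h\leqslant\frac13A_G$ on the plane.
Hence the ratio $S(W^G;\mathbf{g})/A_G(\mathbf{g})$ is at most
$$
\frac a2+b=\frac{25}{24},\qquad \frac a3+b=\frac{202}{160},\qquad \frac a3+b=\frac{138}{128}
$$
in the three families, respectively. Each of these is less than $S_X(G)$, so \eqref{equation:AZ} gives the claim.
\end{proof}

\begin{lemma}
\label{lemma:cone}
Suppose that $G$ is a quadric cone. Then $\delta_P(X)\geqslant\frac{12}{13}$ for every $P\in G$.
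\end{lemma}

\begin{proof}
The surface $G$ is toric, and $S_h$ takes the values $\frac23$, $\frac23$, $\frac13$ on its invariant curves.
So $S_h\leqslant\frac23A_G$ by \cite[\S~7]{BlumJonsson}.
If $P$ is the vertex and $P\in C_G(\mathbf{g})$, then $\ord_{\mathbf{g}}(C)=0$, which gives
$S(W^G;\mathbf{g})\leqslant\frac{31}{30}A_G(\mathbf{g})$.

If $P$ is not the vertex, let $\ell$ be the ruling through it.
Then $h\sim2\ell$ and $\ell^2=\frac12$. Refining $W^G$ by $\ell$, we get $S(W^G;\ell)=\frac{2a}{3}=\frac{31}{30}$ and
$$
S(W^{G,\ell};P)=\frac{a}{2}\int\limits_0^2\big((h-v\ell)\cdot\ell\big)^2dv+b\,(C\cdot\ell)_P
\leqslant\frac a3+2b=\frac{21}{20}.
$$
By \cite[Theorem~3.3]{AbbanZhuang}, this implies that $S(W^G;\mathbf{g})\leqslant\frac{21}{20}A_G(\mathbf{g})$ whenever $P\in C_G(\mathbf{g})$.
Both bounds are less than $\frac{13}{12}$, so \eqref{equation:AZ} applies again.
\end{proof}

Theorem~\ref{theorem:surface} follows from Lemmas~\ref{lemma:connected}, \ref{lemma:smooth} and \ref{lemma:cone}.

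\section{The special smooth Fano 3-fold in the family \textnumero 2.26}
\label{section:2-26}

Identify $\mathbb{P}^4$ with the space of binary quartics $\sum\binom4ia_ix^{4-i}y^i$, and let
$$
Q=\big\{a_0a_4-4a_1a_3+3a_2^2=0\big\}.
$$
This quadric is $\mathrm{PGL}_2$-invariant. As $l$ runs over the linear forms, we obtain three curves in $Q$:
$$
L=\{x^3l\},\qquad C=\{xl^3\},\qquad C_4=\{l^4\}.
$$
They are a line, a twisted cubic and a rational normal quartic.
Let $\pi\colon X\to Q$ be the blow up of $C$, let $E$ be its exceptional surface, and let $H$ be the pull back of the hyperplane class.

\begin{theorem}
\label{theorem:2-26}
One has $\delta(X)=\frac{272}{311}$. In particular, $X$ is the special member of its family.
\end{theorem}

We start with our second reduction, which applies to any smooth Fano 3-fold $X$ with an action of
$B=\mathbb{G}_a\rtimes\mathbb{G}_m$.
Suppose that $B$ has a unique fixed point $O$, and that $\mathbb{G}_m$ acts on local coordinates at $O$ with positive weights.
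Then $O$ has a $\mathbb{G}_m$-invariant neighborhood $U\cong\mathbb{A}^3$ on which the action is linear.
Let $\xi$ be the monomial valuation given by these weights.

\begin{lemma}
\label{lemma:Borel}
Suppose that $\lambda=\frac{A_X(\xi)}{S_X(\xi)}<1$, and that every $B$-invariant irreducible curve or surface in $X$
contains a curve $Z$ with $\delta_Z(X)\geqslant\lambda$. Then $\delta(X)=\lambda$.
\end{lemma}

\begin{proof}
Suppose that $\delta(X)<\lambda$. By \cite{BHLX,LXZ}, a K-unstable Fano variety has a canonical optimal destabilization,
unique up to scaling, whose divisorial valuation $\nu$ computes $\delta(X)$.
By uniqueness, $\nu$ is $B$-invariant. By our assumptions, its center must be $O$.

Let $s>0$ be the minimum of $\nu(z)/\xi(z)$ over the three homogeneous coordinates $z$ on $U$.
Twist $\nu$ by $-s\xi$, as in \cite{Li2022}.
This gives a $\mathbb{G}_m$-invariant valuation $\nu'$, possibly trivial, such that $\nu'(g)=\nu(g)-s\xi(g)$ for every homogeneous function $g$.
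It is non-negative on the coordinates, so it has a center in $U$, and $A_X(\nu)=A_X(\nu')+sA_X(\xi)$.
Choosing bases of $H^0(X,-mK_X)$ that are homogeneous and compatible with $\nu$, we also get $S_X(\nu)=S_X(\nu')+sS_X(\xi)$.
Hence
$$
A_X(\nu)\geqslant\delta(X)S_X(\nu')+s\lambda S_X(\xi)>\delta(X)S_X(\nu),
$$
which is absurd.
\end{proof}

To compute $S_X(\xi)$, take a smooth $\mathbb{G}_m$-invariant surface $T$ through $O$ whose local coordinates at $O$ both have weight $1$.
The filtration of $H^0(X,-mK_X)$ by the order along $T$ is $\mathbb{G}_m$-invariant.
Summing the weights on its graded pieces, we get
\begin{equation}
\label{equation:weights}
S_X(\xi)=\xi(T)S_X(T)+S(W^T;\ord_O).
\end{equation}

Now let $X$ be the 3-fold in Theorem~\ref{theorem:2-26}, and let $B\subset\mathrm{PGL}_2$ be the stabilizer of the point $x^4$.
It preserves $C$, so it acts on $X$.
The $\mathbb{G}_m$-fixed points in $Q$ are $x^4$, $x^3y$, $xy^3$, $y^4$,
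and the closures of the $\mathbb{G}_a$-orbits of the last three are $L$, $C$, $C_4$.

Put $\mathbf{s}=\pi^{-1}(x^4)$. The group $\mathbb{G}_a$ acts on the tangent space of $Q$ at $x^4$ with one Jordan block,
so it acts non-trivially on $\mathbf{s}$. Hence $B$ has a unique fixed point $O\in X$.
Near $x^4$, the ideal of $C$ is generated by homogeneous functions $g_2$ and $g_3$ of weights $2$ and $3$.
Then $a_1/a_0$, $g_2$, $g_3/g_2$ are local coordinates at $O$ of weights $1$, $2$, $1$. Thus $A_X(\xi)=4$.

The hyperplane section $\{a_4=0\}$ is a quadric cone with vertex $x^4$ that contains $L$ and $C$.
Let $G\sim H-E$ be its proper transform. Then $G\cong\mathbb{F}_2$, and $\mathbf{s}$ is its negative section.
Denote by $\mathbf{f}$ and $\widetilde{C}$ the proper transforms on $G$ of $L$ and $C$. Then
$$
H|_G\sim\mathbf{s}+2\mathbf{f},\qquad E|_G=\mathbf{s}+\widetilde{C},\qquad \widetilde{C}\sim\mathbf{s}+3\mathbf{f}.
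$$
The smooth curves $\mathbf{s}$, $\mathbf{f}$, $\widetilde{C}$ are $B$-invariant, so they all pass through $O$.

\begin{lemma}
\label{lemma:2-26-G}
One has $S_X(G)=1$, $S_X(\xi)=\frac{311}{68}$, $\delta_{\mathbf{f}}(X)\geqslant\frac{136}{151}$ and $\delta_{\widetilde{C}}(X)\geqslant1$.
\end{lemma}

\begin{proof}
We use Table~\ref{table:2-26} with $T=G$. It gives $S_X(G)=1$ and $\int_1^3(u-1)w(u)\,du=\frac{4}{17}$.
For a nef divisor $D=\alpha\mathbf{s}+\beta\mathbf{f}$, we have
$$
3\int\limits_0^\infty\vol(D-v\mathbf{s})\,dv=3\alpha^2\beta-2\alpha^3,
\qquad
3\int\limits_0^\infty\vol(D-v\mathbf{f})\,dv=\frac{\beta^3-(\beta-2\alpha)^3}{2}.
$$
The surface $G$ has a toric structure in which $\mathbf{s}$ and $\mathbf{f}$ are invariant,
so the corresponding integral for $\ord_O$ is the sum of these two. Now \eqref{equation:S} gives
$$
S(W^G;\mathbf{f})=\frac{151}{136},
\qquad
S(W^G;\ord_O)=\frac{135}{136}+\frac{151}{136}+2\cdot\frac{4}{17}=\frac{175}{68}.
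$$
As $\xi(G)=2$, it follows from \eqref{equation:weights} that $S_X(\xi)=\frac{311}{68}$.
Since $\widetilde{C}-3\mathbf{f}\sim\mathbf{s}$, we also have
$S(W^G;\widetilde{C})\leqslant\frac{4}{17}+\frac13\cdot\frac{151}{136}<1$.
It remains to apply \eqref{equation:AZ}.
\end{proof}

\begin{lemma}
\label{lemma:2-26-E}
Let $Z\ne\widetilde{C}$ be an irreducible curve in $E$ with $\pi(Z)=C$. Then $\delta_Z(X)\geqslant1$.
\end{lemma}

\begin{proof}
Table~\ref{table:2-26} with $T=E$ gives $S_X(E)=\frac{305}{544}$, and it shows that $Z$ is not a component of $N(u)|_E$.
The degree of $P(u)$ on a fiber of $E\to C$ is at most $\frac32$.
So the pseudoeffective threshold $t(u)$ of $P(u)|_E$ along $Z$ is at most $\frac32$.
By \cite[Proposition~2.1]{Fujita2019}, extended to nef divisors by continuity,
$$
\int\limits_0^\infty\vol\big(P(u)|_E-vZ\big)\,dv\leqslant\frac23\,t(u)\,P(u)^2\cdot E.
$$
Therefore $S(W^E;Z)\leqslant1$, and \eqref{equation:AZ} gives the claim.
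\end{proof}

\begin{lemma}
\label{lemma:2-26-quartic}
Let $Z$ be the proper transform of $C_4$. Then $\delta_Z(X)\geqslant1$.
\end{lemma}

\begin{proof}
We claim that $(Q,\Delta)$ is log canonical at a general point of $C_4$ for every effective $\mathbb{Q}$-divisor
$\Delta\sim_{\mathbb{Q}}\mathcal{O}_Q(2)$. Suppose not.
Discard the components of $\Delta$ that do not contain $C_4$, and multiply the rest by a rational number slightly less than $1$.
Call the result $\Delta'$. No hyperplane contains $C_4$, so all coefficients of $\Delta'$ are less than $1$.
Thus its multiplier ideal $\mathcal{J}$ defines a one-dimensional subscheme $\mathcal{Z}\supset C_4$.
Nadel vanishing gives $H^2(Q,\mathcal{J}(-1))=0$, and hence $H^1(\mathcal{O}_{\mathcal{Z}}(-1))=0$.
But this group surjects onto $H^1(\mathcal{O}_{C_4}(-1))=H^1(\mathcal{O}_{\mathbb{P}^1}(-4))\ne0$. This proves the claim.

Let $\mathbf{F}$ be a prime divisor whose center contains $Z$, and let $D$ be an $m$-basis type divisor compatible with $\mathbf{F}$ and $G$.
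Write $D=S_m(G)G+D'$. Then $\pi_*(D')\sim_{\mathbb{Q}}\mathcal{O}_Q(3-S_m(G))$.
Since $Z\not\subset G\cup E$, the claim gives
$$
2S_m(\mathbf{F})\leqslant\big(3-S_m(G)\big)A_X(\mathbf{F}).
$$
Letting $m\to\infty$ and using $S_X(G)=1$, we get $S_X(\mathbf{F})\leqslant A_X(\mathbf{F})$.
\end{proof}

The surface $G$ does not give a sufficient estimate along $\mathbf{s}$, because $S(W^G;\mathbf{s})=\frac{167}{136}>\frac{311}{272}$.
So we blow this curve up.

\begin{lemma}
\label{lemma:2-26-s}
One has $\delta_{\mathbf{s}}(X)\geqslant\frac{272}{303}$.
\end{lemma}

\begin{proof}
Let $\sigma\colon Y\to X$ be the blow up of $\mathbf{s}$, and let $F$ be its exceptional surface.
We can also obtain $Y$ by blowing up the point $x^4\in Q$ and then the proper transform of $C$.
So $F$ is a plane blown up at one point. Let $\ell$ be the pull back of a line, and let $\mathbf{e}$ be the $(-1)$-curve.
The proper transforms of $E$ and $G$ satisfy
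$$
\sigma^*(-K_X)\sim3H-\widetilde{E}-F,\qquad \widetilde{G}\sim H-\widetilde{E}-2F,\qquad \widetilde{E}|_F=\mathbf{e}.
$$
The curve $\Gamma=\widetilde{G}|_F\sim2\ell-\mathbf{e}$ is the proper transform of a smooth conic.
For a nef divisor $D=\beta\ell-\gamma\mathbf{e}$, we have
\begin{equation}
\label{equation:F1}
3\int\limits_0^\infty\vol(D-v\mathbf{e})\,dv=(\beta-\gamma)^2(2\beta+\gamma),
\qquad
3\int\limits_0^\infty\vol\big(D-v(\ell-\mathbf{e})\big)\,dv=\beta^3-\gamma^3.
\end{equation}
Using Table~\ref{table:2-26} with $T=F$, we get $S_X(F)=\frac{303}{136}$ and $S(W^F;\mathbf{e})=\frac{4}{34}+\frac{30}{34}=1$.

Any other irreducible curve $Z'\subset F$ maps to a plane curve of some degree $k\geqslant1$.
Then $\vol(D-vZ')\leqslant\max\{0,\beta-kv\}^2$, so the second term of \eqref{equation:S} is at most $\frac{95}{136k}$.
The first term is $\frac{47}{68}$ if $Z'=\Gamma$, and it vanishes otherwise.
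Thus $S(W^F;Z')\leqslant\frac{283}{272}$ in every case, and \eqref{equation:AZ-curve} gives the claim.
\end{proof}

We can now prove Theorem~\ref{theorem:2-26}. Let $Z$ be a $B$-invariant irreducible curve or surface in $X$.
If $\pi(Z)$ is a point, then $Z=\mathbf{s}$.
Otherwise $\pi(Z)$ contains at least two $\mathbb{G}_m$-fixed points, so it contains $L$, $C$ or $C_4$.
In either case, $Z$ contains one of the curves in
Lemmas~\ref{lemma:2-26-G}, \ref{lemma:2-26-E}, \ref{lemma:2-26-quartic} and \ref{lemma:2-26-s}.
All the lower bounds obtained there exceed
$$
\frac{A_X(\xi)}{S_X(\xi)}=\frac{272}{311},
$$
so the theorem follows from Lemma~\ref{lemma:Borel}.

\section{The smooth Fano 3-fold in the family \textnumero 3.16}
\label{section:3-16}

Identify $\mathbb{P}^3$ with the space of binary cubics $\sum\binom3ia_ix^{3-i}y^i$.
Consider the line, the conic and the twisted cubic
$$
L=\{x^2l\},\qquad C_2=\{xl^2\},\qquad C=\{l^3\}.
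$$
Let $\pi\colon X\to\mathbb{P}^3$ be the blow up of the point $x^3$, followed by the blow up of the proper transform of $C$.
Then $X$ is the only smooth member of the family \textnumero 3.16.

\begin{theorem}
\label{theorem:3-16}
One has $\delta(X)=\frac{34}{37}$.
\end{theorem}

Let $F$ and $E$ be the exceptional surfaces over $x^3$ and $C$, and let $H$ be the pull back of a plane.
Let $G$ be the proper transform of the quadric cone over $C$ with vertex $x^3$. Put $M=H-F$ and $M'=2H-F-E$.
The divisors $H$, $M$, $M'$ are nef, and
$$
-K_X\sim H+M+M',\qquad G\sim2M-E.
$$
The surface $F$ is a plane blown up at one point. Let $\ell$ be the pull back of a line.
Then $\mathbf{e}=E|_F$ is the $(-1)$-curve, and $\Gamma=G|_F\sim2\ell-\mathbf{e}$ is smooth.

As in Section~\ref{section:2-26}, let $B\subset\mathrm{PGL}_2$ be the stabilizer of $x^3$.
Its unipotent radical acts on the tangent space at $x^3$ with one Jordan block.
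Hence $B$ has a unique fixed point in $X$, namely $O=\mathbf{e}\cap\Gamma$.
This point is the origin of the chart $U=\mathbb{A}^3_{t,b,c}$ on which $\pi$ is given by
$$
[a_0:a_1:a_2:a_3]=[1:t:tb:tq],\qquad q=b^2+(b-t)c.
$$
In this chart, $F=\{t=0\}$, $E=\{b=t\}$ and $G=\{c=0\}$.
The coordinates $t$, $b$, $c$ all have weight $1$, so $\xi=\ord_O$ and $A_X(\xi)=3$.

\begin{lemma}
\label{lemma:3-16-F}
One has $S_X(F)=\frac{141}{136}$ and $S_X(\xi)=\frac{111}{34}$.
Moreover, $\delta_Z(X)\geqslant\frac{68}{73}$ for every irreducible curve $Z\subset F$.
\end{lemma}

\begin{proof}
Let $\mathbf{f}\in|\ell-\mathbf{e}|$ be the curve through $O$.
Using Table~\ref{table:3-16} with $T=F$ and formulas \eqref{equation:F1}, we get
$$
S_X(F)=\frac{141}{136},\qquad S(W^F;\mathbf{e})=\frac{73}{68},\qquad S(W^F;\mathbf{f})=\frac{125}{136},
\qquad \int\limits_1^2(u-1)w(u)\,du=\frac{4}{17}.
$$
As in the proof of Lemma~\ref{lemma:2-26-G}, formula \eqref{equation:weights} shows that $S_X(\xi)$ is the sum of these four numbers,
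which is $\frac{111}{34}$.

If $Z$ is neither $\mathbf{e}$ nor $\Gamma$, then $|Z-\mathbf{f}|\ne\varnothing$, so $S(W^F;Z)\leqslant\frac{125}{136}$.
Since $\Gamma\sim\mathbf{e}+2\mathbf{f}$, we also have $S(W^F;\Gamma)\leqslant\frac{4}{17}+\frac{125}{272}<1$.
Now apply \eqref{equation:AZ}.
\end{proof}

\begin{lemma}
\label{lemma:3-16-E}
Let $Z$ be an irreducible curve in $E$ with $\pi(Z)=C$. Then $\delta_Z(X)\geqslant1$.
\end{lemma}

\begin{proof}
The divisor $-K_X-E\sim2M'$ is nef and not big. So $\tau=1$, $N(u)=0$ and $S_X(E)\leqslant1$.
The normal bundle of $C$ in $\mathbb{P}^3$ is $\mathcal{O}_{\mathbb{P}^1}(5)^{\oplus2}$, which implies that $E\cong\mathbb{P}^1\times\mathbb{P}^1$.
Let $Z_0$ be a ruling of $E$ that dominates $C$. Then $|Z-Z_0|\ne\varnothing$.
Since $P(u)$ has degree $1+u$ on the fibers of $E\to C$, we get
$$
S(W^E;Z)\leqslant S(W^E;Z_0)=\int\limits_0^1\frac{1+u}{2}\,w(u)\,du\leqslant1.
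$$
The claim follows from \eqref{equation:AZ}.
\end{proof}

\begin{lemma}
\label{lemma:3-16-conic}
Let $Z$ be the proper transform of $C_2$. Then $\delta_Z(X)\geqslant1$.
\end{lemma}

\begin{proof}
Let $\Pi\sim M$ be the proper transform of the plane $\{a_3=0\}$, which contains $C_2$.
Table~\ref{table:3-16} gives $S_X(\Pi)=\frac{99}{136}$.
Let $\mathbf{F}$ be a prime divisor whose center contains $Z$.
For $m\gg0$, let $D$ be an $m$-basis type divisor compatible with $\mathbf{F}$ and $F$. Write
$$
D=S_m(F)F+\mu\Pi+\Delta,
$$
where $\Delta$ is effective and its support does not contain $\Pi$. Then $\mu\leqslant S_m(\Pi)<1$ and $S_m(F)>1$.

Let $\mathbf{l}$ be the proper transform of a general line in this plane that passes through $x^3$.
Then $-K_X\cdot\mathbf{l}=2$, $F\cdot\mathbf{l}=1$ and $\Pi\cdot\mathbf{l}=0$.
As $\mathbf{l}$ meets $Z$ at a general point, we obtain
$$
\ord_Z\big(\Delta|_\Pi\big)\leqslant\Delta\cdot\mathbf{l}=2-S_m(F)<1.
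$$
By inversion of adjunction, $(X,\Pi+\Delta)$ is log canonical at a general point of $Z$.
The same holds for $(X,D)$, because $Z\not\subset F$.
Thus $S_m(\mathbf{F})\leqslant A_X(\mathbf{F})$, and we let $m\to\infty$.
\end{proof}

The last curve is the most delicate one. Instead of Zariski decompositions, we compute an Okounkov body.

\begin{lemma}
\label{lemma:3-16-line}
Let $Z$ be the proper transform of $L$. Then $\delta_Z(X)\geqslant\frac{136}{147}$.
\end{lemma}

\begin{proof}
In the chart $U$, we have $Z=\{b=c=0\}$. Let $\sigma\colon Y\to X$ be the blow up of $Z$, and let $T$ be its exceptional surface.
Let $Z_0\subset T$ be the section of $T\to Z$ given over $U$ by $c/b=0$.
Consider the flag formed by $T$, $Z_0$ and the point of $Z_0$ where $t=0$.
Let $\Omega\subset\mathbb{R}^3$ be the Okounkov body of $\sigma^*(-K_X)$ for this flag.
Its volume is $\frac{34}{6}=\frac{17}{3}$ by \cite{LM},
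and the first two coordinates of its barycenter are $S_X(T)$ and $S(W^T;Z_0)$.

On $U$, the linear systems $|H|$, $|M|$, $|M'|$ are spanned, respectively, by
$$
\{1,t,tb,tq\},\qquad\{1,b,q\},\qquad\{1,b+c,tc\}.
$$
A product of three functions, one from each set, is an anticanonical section.
Put $g=q(b+c)+tbc$. The lowest order terms in $b$ and $c$ of the functions $q$ and $g$ are $-tc$ and $-tc^2$.
So we obtain the following anticanonical sections and points of $\Omega$.
\begin{center}
\begin{tabular}{|c|c||c|c||c|c|}
\hline
$1$ & $(0,0,0)$ & $b(b+c)$ & $(2,0,0)$ & $tbg$ & $(3,2,2)$\\
\hline
$t$ & $(0,0,1)$ & $g$ & $(2,2,1)$ & $tqg$ & $(3,3,3)$\\
\hline
$c$ & $(1,1,0)$ & $tb^2(b+c)$ & $(3,0,1)$ & $t^2q^2c$ & $(3,3,4)$\\
\hline
\end{tabular}
\end{center}
The convex hull of these nine points consists of all $(u,v,z)$ such that $0\leqslant v\leqslant u\leqslant3$ and
$$
\max\Big\{0,\ \frac{u+v-2}{2},\ \frac{2u+v-4}{2},\ u+v-3\Big\}\leqslant z\leqslant v+1.
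$$
Its slices by the planes $u=\mathrm{const}$ have the following areas and moments.
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
$u$ & $\iint dv\,dz$ & $\iint v\,dv\,dz$\\
\hline\hline
$[0,1]$ & $u+\frac{u^2}{2}$ & $\frac{u^2}{2}+\frac{u^3}{3}$\\
\hline
$[1,2]$ & $u+\frac{u^2}{2}-(u-1)^2$ & $\frac{u^2}{2}+\frac{u^3}{3}-(u-1)^2-\frac{(u-1)^3}{3}$\\
\hline
$[2,3]$ & $3-(u-2)^2$ & $\frac{10}{3}+2(u-2)-(u-2)^2-\frac{(u-2)^3}{2}$\\
\hline
\end{tabular}
\end{center}
Thus the convex hull has volume $\frac{17}{3}$, so it is the whole of $\Omega$.
The integrals of $u$ and $v$ over it are $\frac{32}{3}$ and $\frac{49}{8}$. This gives
$$
S_X(T)=\frac{32}{17},\qquad S(W^T;Z_0)=\frac{147}{136}.
$$

Let $Z'\ne Z_0$ be an irreducible curve in $T$ that dominates $Z$.
A section with order $j$ along $T$ cuts out on $T$ a divisor of degree $j$ on the fibers of $T\to Z$.
So the multiplicities of $Z_0$ and $Z'$ in this divisor add up to at most $j$.
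Choosing bases of the graded pieces of $W^T$ that are compatible with both curves, we get
$$
S(W^T;Z')\leqslant S_X(T)-S(W^T;Z_0)=\frac{109}{136}.
$$
The claim now follows from \eqref{equation:AZ-curve}.
\end{proof}

Finally, let $Z$ be a $B$-invariant irreducible curve or surface in $X$.
If $\pi(Z)$ is a point, then $Z\subset F$.
Otherwise $\pi(Z)$ contains one of the points $x^2y$, $xy^2$, $y^3$, so it contains $L$, $C_2$ or $C$.
Hence $Z$ contains one of the curves in
Lemmas~\ref{lemma:3-16-F}, \ref{lemma:3-16-E}, \ref{lemma:3-16-conic} and \ref{lemma:3-16-line}.
The smallest lower bound obtained there is
$$
\frac{136}{147}>\frac{34}{37}=\frac{A_X(\xi)}{S_X(\xi)}.
$$
So Lemma~\ref{lemma:Borel} gives Theorem~\ref{theorem:3-16}. This completes the proof of Main Theorem.

\appendix
\section{Tables}
\label{section:tables}

The tables give the Zariski decompositions of $\sigma^*(-K_X)-uT$ for $0\leqslant u\leqslant\tau$. In both of them, $V=34$.
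The volumes can be recovered from the formula
$$
(\alpha H-\gamma E)^3=2\alpha^3-9\alpha\gamma^2+7\gamma^3
$$
in the family \textnumero 2.26, and from the formula
$$
(\alpha H+\beta M-\gamma E)^3=(\alpha+\beta)^3-\beta^3-3\gamma^2(3\alpha+2\beta)+8\gamma^3
$$
in the family \textnumero 3.16. We list $P(u)|_T$ only where it is needed.

\begin{table}[ht]
\caption{The family \textnumero 2.26}
\label{table:2-26}
\begin{tabular}{|c|c||c|c|c|}
\hline
$T$ & $u$ & $P(u)$ & $N(u)$ & $P(u)|_T$\\
\hline\hline
$G$ & $[0,1]$ & $(3-u)H-(1-u)E$ & $0$ & $(1+u)\mathbf{s}+(3+u)\mathbf{f}$\\
 & $[1,3]$ & $(3-u)H$ & $(u-1)E$ & $(3-u)(\mathbf{s}+2\mathbf{f})$\\
\hline
$E$ & $[0,\frac12]$ & $3H-(1+u)E$ & $0$ & \\
 & $[\frac12,2]$ & $(2-u)(2H-E)$ & $(2u-1)G$ & \\
\hline
$F$ & $[0,1]$ & $3H-\widetilde{E}-(1+u)F$ & $0$ & $(1+u)\ell-\mathbf{e}$\\
 & $[1,3]$ & $\frac{7-u}{2}H-\frac{3-u}{2}\widetilde{E}-2F$ & $\frac{u-1}{2}\widetilde{G}$ & $2\ell-\frac{3-u}{2}\mathbf{e}$\\
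 & $[3,5]$ & $(5-u)(H-F)$ & $(u-2)\widetilde{G}+(u-3)\widetilde{E}$ & $(5-u)\ell$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The family \textnumero 3.16}
\label{table:3-16}
\begin{tabular}{|c|c||c|c|c|}
\hline
$T$ & $u$ & $P(u)$ & $N(u)$ & $P(u)|_T$\\
\hline\hline
$F$ & $[0,1]$ & $(1-u)H+(1+u)M+M'$ & $0$ & $(2+u)\ell-\mathbf{e}$\\
 & $[1,2]$ & $2M+(2-u)M'$ & $(u-1)G$ & $(4-u)\ell-(2-u)\mathbf{e}$\\
\hline
$\Pi$ & $[0,1]$ & $H+(1-u)M+M'$ & $0$ & \\
 & $[1,2]$ & $(2-u)H+M'$ & $(u-1)F$ & \\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{AbbanZhuang}
H.~Abban, Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem{Book}
C.~Araujo, A.-M.~Castravet, I.~Cheltsov, K.~Fujita, A.-S.~Kaloghiros, J.~Martinez-Garcia, C.~Shramov, H.~S\"u\ss, N.~Viswanathan,
\emph{The Calabi problem for Fano threefolds}, London Math. Soc. Lecture Note Ser. \textbf{485}, Cambridge University Press, 2023.

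\bibitem{BBJ}
R.~Berman, S.~Boucksom, M.~Jonsson, \emph{A variational approach to the Yau--Tian--Donaldson conjecture}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem{BHLX}
H.~Blum, D.~Halpern-Leistner, Y.~Liu, C.~Xu, \emph{On properness of K-moduli spaces and optimal degenerations of Fano varieties}, Selecta Math. \textbf{27} (2021).

\bibitem{BlumJonsson}
H.~Blum, M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem{Cable}
J.~Cable, \emph{Greatest lower bounds on Ricci curvature for Fano T-manifolds of complexity one}, Bull. Lond. Math. Soc. \textbf{51} (2019).

\bibitem{CFKO}
I.~Cheltsov, K.~Fujita, T.~Kishimoto, T.~Okada, \emph{K-stable divisors in $\mathbb{P}^1\times\mathbb{P}^1\times\mathbb{P}^2$ of degree $(1,1,2)$}, Nagoya Math. J. \textbf{251} (2023).

\bibitem{CPS}
I.~Cheltsov, V.~Przyjalkowski, C.~Shramov, \emph{Fano threefolds with infinite automorphism groups}, Izv. Math. \textbf{83} (2019).

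\bibitem{CRZ}
I.~Cheltsov, Y.~Rubinstein, K.~Zhang, \emph{Basis log canonical thresholds, local intersection estimates, and asymptotically log del Pezzo surfaces}, Selecta Math. \textbf{25} (2019).

\bibitem{Fujita2016}
K.~Fujita, \emph{On K-stability and the volume functions of $\mathbb{Q}$-Fano varieties}, Proc. Lond. Math. Soc. \textbf{113} (2016).

\bibitem{Fujita2019}
K.~Fujita, \emph{Uniform K-stability and plt blowups of log Fano pairs}, Kyoto J. Math. \textbf{59} (2019).

\bibitem{Fujita2023}
K.~Fujita, \emph{On K-stability for Fano threefolds of rank $3$ and degree $28$}, Int. Math. Res. Not. (2023).

\bibitem{LM}
R.~Lazarsfeld, M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem{Li2011}
C.~Li, \emph{Greatest lower bounds on Ricci curvature for toric Fano manifolds}, Adv. Math. \textbf{226} (2011).

\bibitem{Li2022}
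C.~Li, \emph{G-uniform stability and K\"ahler--Einstein metrics on Fano varieties}, Invent. Math. \textbf{227} (2022).

\bibitem{LXZ}
Y.~Liu, C.~Xu, Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

\bibitem{MiaoWang1}
M.~Miao, L.~Wang, \emph{K\"ahler--Ricci solitons on Fano threefolds with non-trivial moduli}, preprint, 2023.

\bibitem{MiaoWang2}
M.~Miao, L.~Wang, \emph{Optimal degenerations of K-unstable Fano threefolds}, arXiv:2401.13999.

\bibitem{Szekelyhidi}
G.~Sz\'ekelyhidi, \emph{Greatest lower bounds on the Ricci curvature of Fano manifolds}, Compos. Math. \textbf{147} (2011).

\bibitem{Zhuang}
Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. \textbf{226} (2021).

\end{thebibliography}

\end{document}
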